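# Stability of the Standard Model Vacuum with Arbitrary Vector-Like Leptons: A Comparison Theorem and a Mass Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Vector-like leptons (VLLs) can keep the Higgs quartic coupling positive up to the Planck scale, but the evidence comes from numerical scans of fixed field contents. We treat arbitrary representations, multiplicities and masses analytically. At one loop we prove that lepton Yukawa couplings never raise the instability scale, while adding or lightening Yukawa-free multiplets never lowers it. The result holds at any coupling strength for any number of multiplets that couple only to the known leptons, and for a wide class of couplings among the VLLs. It identifies a single extremal spectrum that decides whether VLLs above a given mass can be stabilizing. At two loops, without new Yukawa couplings, we show that a stable spectrum with no sub-Planckian Landau pole must contain a multiplet at least ten times lighter than the Standard Model instability scale.

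## I. Introduction

In the Standard Model (SM) the running Higgs quartic coupling λ vanishes at a scale Λ_I far below the Planck mass [1]. Recent inputs give Λ_I between about 10¹⁰ GeV [2] and 2.1×10¹¹ GeV [3].

Cingiloglu and Frank [4] asked whether VLLs alone can remove this instability. They scanned six one-multiplet models and reported stable solutions for masses of roughly 110–310 GeV, provided the mixing with the third generation obeys sin θ ≳ 0.05.

Other studies separate two effects. Electroweak multiplets increase the gauge couplings, which favours stability [5]. Hiller, Höhne, Litim and Steudtner [2] mapped this "gauge portal" at two loops for degenerate copies of one representation, and explained it by a leading-logarithmic expansion. For the weak portal they found no upper limit on the mass other than the SM instability scale. They also found a "Yukawa portal" in a strongly coupled walking regime.

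Sizeable Yukawa couplings otherwise destabilize the vacuum [6–8]. Small ones contribute positively to the beta function of λ [2,8]. Most recently, Daberstiel, Möhling, Stöckinger and Stöckinger-Kim [9] analysed six two-multiplet models at next-to-leading-logarithmic order. They found that Yukawa couplings usually lower the instability scale, although one-loop corrections to the inputs can stabilize some regions.

These studies fix the field content and the flavour structure. They leave open whether an unscanned spectrum or texture could do better. We answer this with three results.

1. At one loop, a VLL model is never more stable than a Yukawa-free model with equal or larger gauge couplings (Theorem 1).
2. Among spectra above a mass M with no sub-Planckian Landau pole, one explicit flow is the most stable (Theorem 2).
3. At two loops, the mass limit for the gauge portal drops from Λ_I to Λ_I/10, for every field content (Theorem 3).

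Sec. II sets up the SM flow and Sec. III defines the models. Sec. IV discusses precision observables, Sec. V contains the theorems, and Sec. VI concludes. The two-loop estimates are in the Appendix.

## II. The Origin of the SM Vacuum Instability

We take V ⊃ λ|Φ|⁴ and call a theory stable up to a scale if λ has no zero below it. Let t = ln(μ/μ₀)/16π², with a dot for d/dt, and write y = y_t² and q = g₃². The other quark Yukawa couplings are neglected. At one loop,

$$\dot q=-14q^2,\qquad \frac{d}{dt}g^{-2}=-2b_2,\qquad \frac{d}{dt}g'^{-2}=-2b_Y, \tag{1}$$

$$\dot y=y(9y-16q-\Gamma),\qquad \dot\lambda=24\lambda^2+(12y-9g^2-3g'^2)\lambda-6y^2+G. \tag{2}$$

In the SM b₂ = −19/6 and b_Y = 41/6, and we have defined

$$\Gamma=\tfrac92g^2+\tfrac{17}6g'^2,\qquad G=\tfrac38\left(3g^4+2g^2g'^2+g'^4\right).$$

The instability arises because 6y² exceeds G over many decades. We use the variables

$$\tau=\frac1{14}\ln\frac{1.36}{q},\quad u=\frac yq,\quad r=\frac\lambda y,\quad w=\frac{\lambda q}{y^2}=\frac ru,\quad x=\frac G{y^2}. \tag{3}$$

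The ratios u and r are familiar from the study of infrared fixed points [10,11]. Note that dτ = q dt. The Planck mass corresponds to τ = 0.124, so we work on τ ≤ 1/8.

At the starting scale μ₀, where τ = τ₀ ≥ 0, we require

$$u\le0.66+\tau_0,\quad 0<w<0.24,\quad x\ge0.31e^{16\tau_0},\quad g'^2\ge0.3g^2,\quad \frac{41}{g^2}+\frac{19}{g'^2}\le247. \tag{I}$$

Published SM inputs satisfy these conditions:

| μ₀ | τ₀ | u | w | x | g′²/g² | 41/g²+19/g′² |
|---|---|---|---|---|---|---|
| M_t [8] | 0.0002 | 0.644 | 0.225 | 0.321 | 0.306 | 245.9 |
| 1 TeV [2] | 0.014 | 0.651 | 0.203 | 0.440 | 0.322 | 245.6 |

## III. Models with Vector-like Leptons

### A. Theoretical framework

We add any number of colourless fermion multiplets with gauge-invariant masses. A Dirac multiplet of isospin j and hypercharge Y increases b₂ and b_Y above its mass by

$$\Delta_2=\tfrac49j(j+1)(2j+1),\qquad \Delta_Y=\tfrac43(2j+1)Y^2 .$$

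A Majorana multiplet contributes half as much. The six representations of Ref. [4] give:

| | 𝒮₁ | 𝒮₂ | 𝒟₁ | 𝒟₂ | 𝒯₁ | 𝒯₂ |
|---|---|---|---|---|---|---|
| (2j+1, Y) | (1, 0) | (1, −1) | (2, −1/2) | (2, −3/2) | (3, 0) | (3, −1) |
| Δ₂ | 0 | 0 | 2/3 | 2/3 | 8/3 | 8/3 |
| Δ_Y | 0 | 4/3 | 2/3 | 6 | 0 | 4 |

All gauge-invariant Yukawa couplings are allowed. Ref. [4] also couples one Higgs doublet to the two chiralities of a single multiplet, and absorbs the Dirac mass into that coupling. Such a term is not SU(2) invariant, so we omit it and keep the Dirac masses.

In a Higgs background h, the Weyl mass matrix of all active leptons, including the SM ones, is 𝓜 + 𝒴h/√2. Define

$$S=\tfrac12\mathrm{Tr}\,\mathcal Y^\dagger\mathcal Y,\qquad H=\tfrac12\mathrm{Tr}\,(\mathcal Y^\dagger\mathcal Y)^2 .$$

At one loop these couplings add 2Sy to ẏ and 4Sλ − 2H to λ̇ [12,13]. We match at tree level, so all couplings in Eqs. (1) and (2) are continuous at thresholds.

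With a prime for d/dτ, substitution into Eq. (3) gives

$$u'=u\left[9u-2+\frac{2S-\Gamma}{q}\right], \tag{4}$$

$$w'=24r^2-6r+\left(18+\frac{8g'^2}{3q}\right)w-6+\frac{G-2H}{y^2}, \tag{5}$$

$$\dot r=y(24r^2+3r-6)+\frac{G-2H}{y}+r\left(2S+16q-\tfrac92g^2-\tfrac16g'^2\right). \tag{6}$$

The key point is that **S is absent from Eq. (5)**. The positive term 4Sλ is a wave-function effect, and it cancels against the same effect in y_t⁴. So does the negative term −9g²λ.

We treat S and H as arbitrary non-negative, piecewise continuous functions of scale. The running of the individual lepton couplings is therefore never needed.

### B. Restrictions on masses and couplings

The masses are unrestricted above μ₀. Our only condition on the Yukawa sector is that at each scale

$$S\le\tfrac78\qquad\text{or}\qquad S^2\le24H. \tag{W}$$

By Cauchy–Schwarz, S² ≤ NH with N = ½ rank 𝒴. Hence (W) holds **at any coupling strength** in two cases.

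* Any number of multiplets couple only to the SM leptons. The non-zero entries of 𝒴 then lie in nine rows and nine columns, so N ≤ 9. With three right-handed neutrinos, N ≤ 12.
* The couplings are arbitrary, with any number of singlets and triplets and at most four vector-like doublets. Every entry joins integer to half-integer isospin, so N ≤ 6 + 16 = 22.

For any other content, S ≤ 7/8 suffices.

## IV. Electroweak Precision Observables

Mixing angles are of order κv/M for a Yukawa coupling κ and a mass M. Theorem 1 will show that a spectrum which is stable for some couplings obeying (W) is also stable with none. Conversely, a Yukawa-free flow with finite positive λ keeps that property for small κ, by continuous dependence on initial data.

Stability therefore places no lower limit on the mixing, contrary to the limit sin θ ≳ 0.05 of Ref. [4]. As κ → 0 the multiplets become degenerate and unmixed, so the oblique parameters 𝕊 and 𝕋 vanish up to terms of order m_Z²/M².

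Above the direct limits of order 1 TeV [14], these observables can thus always be satisfied without losing stability. The remaining parameters W and Y do not affect the stability windows at such masses [2].

## V. RGE Allowed Parameter Space

We repeatedly use the comparison principle for a scalar differential equation [15]. If f₁ solves ḟ = F(t,f) with F locally Lipschitz in f, and f₂ obeys ḟ₂ ≥ F(t,f₂) with the same initial value, then f₁ ≤ f₂.

By a *Yukawa-free flow* we mean S = H = 0, with b₂ and b_Y any non-decreasing step functions that are at least their SM values. Condition (I) is assumed in Secs. V A–V C.

### A. The gauge portal

**Lemma 1.** Every flow has Γ ≥ 1.77. A Yukawa-free flow also obeys, for τ ≤ 1/8,

$$u\le\tfrac89,\qquad x'\ge16x,\qquad x\ge0.31e^{16\tau}.$$

*Proof.* By Eq. (1), 41/g² + 19/g′² is constant in the SM and is non-increasing in general. Cauchy–Schwarz then gives

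$$\Gamma\ge\frac{\left(\sqrt{41\cdot9/2}+\sqrt{19\cdot17/6}\right)^2}{247}>1.77 .$$

Put v = 1/u. In a Yukawa-free flow v′ = (2 + Γ/q)v − 9, and Γ/q ≥ 1.30e^{14τ}. While v ≥ 9/8, this implies v′ ≥ V′, where

$$V(\tau)=1.515-6.75\tau+0.104\left(e^{14\tau}-1\right).$$

Initially v ≥ 1.515 − 2.3τ₀ ≥ V(τ₀). The minimum of V is 1.153 > 9/8, so u ≤ 8/9 throughout.

Next we claim that Ġ + 2ΓG ≥ 0. This is clear when b₂ ≥ 0. If b₂ < 0, then g has decreased ever since μ₀, so σ = g′²/g² ≥ 0.3. Inserting the SM values of b₂ and b_Y as lower bounds gives

$$\frac{8}{3g^6}\left(\dot G+2\Gamma G\right)\ge-11+\tfrac{67}3\sigma+\tfrac{143}3\sigma^2+33\sigma^3>0. \tag{7}$$

Therefore x′/x = 32 − 18u + (Ġ/G + 2Γ)/q ≥ 16. ∎

**Lemma 2.** If λ vanishes at some τ_* ≤ 1/8 in a Yukawa-free flow, then w < 0.24 on [τ₀, τ_*].

*Proof.* Suppose w first reaches 0.24 at τ₁ < τ_*, so that w′(τ₁) ≥ 0. There r = 0.24u < 1/4, which makes 24r² − 6r negative. Also

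$$g'^2/q\le u\sqrt{8x/3}\le1.452\sqrt x .$$

Eq. (5) then requires x + 0.93√x ≥ 1.68, so x(τ₁) > 0.83.

Let η = τ − τ₁ ≤ 1/8. Since 24r² − 6r ≥ −3/8 for all r, Lemma 1 gives

$$w'\ge18w-\tfrac{51}8+0.83e^{16\eta}$$

as long as w ≥ 0. Integration yields

$$e^{-18\eta}w\ge0.24-\int_0^{1/8}\left(\tfrac{51}8e^{-18\eta}-0.83e^{-2\eta}\right)d\eta>0.24-0.226 .$$

We could extend the integral to 1/8 because its integrand is positive. Thus w does not vanish after τ₁. It cannot vanish before τ₁ either: a first zero has w′ ≤ 0 and so x ≤ 6, and we may take τ_* to be that first zero, which is the only case used below. ∎

In what follows τ_* always denotes the first zero.

### B. The comparison theorem

**Theorem 1.** Let A be a VLL model obeying (W), and let B be a Yukawa-free flow with the same couplings at μ₀. Suppose λ_B first vanishes at τ_* ≤ 1/8, and that g_A ≤ g_B and g′_A ≤ g′_B up to τ_*. Then λ_A vanishes at or before τ_*, unless a coupling of A diverges first.

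*Proof.* Assume A is finite up to τ_*. Introduce an auxiliary flow C with the gauge couplings of A and with

$$S_C=\min(S,\tfrac78),\qquad H_C=0 .$$

We show that C is less stable than B, and that A is less stable than C.

*Step 1: the top coupling.* Eq. (4) gives u_B ≤ u_C ≤ u_A. Since 2S_C < Γ by Lemma 1, we also have u_C′ ≤ u_C(9u_C − 2). Hence

$$u_C\le\bar u(\tau)=\frac1{4.5-2.985e^{2\tau}}<1.5 . \tag{8}$$

Here ū solves the corresponding equality, and ū(τ₀) ≥ 0.66 + τ₀.

*Step 2: comparison of C with B.* Let F_B and F_C be the right-hand sides of Eq. (5), regarded as functions of w. Put z = u_C/u_B ≥ 1 and r = u_C w_B ≥ 0. The ordering of the gauge couplings gives

$$F_C(w_B)-F_B(w_B)\le(24r^2-x_B)(1-z^{-2})-6r(1-z^{-1})\le(1-z^{-2})(24r^2-3r-x_B). \tag{9}$$

By Lemma 2, r ≤ r̄ = 0.24ū < 0.36. The quantity 24r̄² − 3r̄ is positive, and its logarithmic derivative is

$$(9\bar u-2)\,\frac{11.52\bar u-3}{5.76\bar u-3}.$$

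This exceeds 16, because 103.68ū² − 142.2ū + 54 has negative discriminant. So (24r̄² − 3r̄)e^{−16τ} is largest at τ = 1/8, where it is below 0.275.

Lemma 1 gives x_B ≥ 0.31e^{16τ}, so the right side of Eq. (9) is non-positive. Thus w_C ≤ w_B, and λ_C has a first zero at some τ_C ≤ τ_*.

On [τ₀, τ_C] it follows that

$$0\le r_C\le0.36,\qquad \lambda_C=w_Cu_C^2q\le0.24\cdot1.36\,\bar u^2e^{-14\tau}\le0.143 . \tag{10}$$

For the last bound, ū²e^{−14τ} is log-convex and takes the values 0.436 and 0.391 at τ = 0 and τ = 1/8.

*Step 3: comparison of A with C.* Evaluate the right-hand side of Eq. (6) for both flows at r = r_C. Their difference, A minus C, is

$$D=(y_A-y_C)(24r^2+3r-6)+G\left(\frac1{y_A}-\frac1{y_C}\right)+2r(S-S_C)-\frac{2H}{y_A}.$$

If S ≤ 7/8, every term is non-positive. Otherwise (W) gives

$$2rS-\frac{2H}{y_A}\le2rS-\frac{S^2}{12y_A}\le12r^2y_A .$$

Using ry_C = λ_C and Eq. (10), we obtain

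$$D\le(y_A-y_C)(36r^2+3r-6)+r\left(12\lambda_C-\tfrac74\right)\le0 .$$

Hence r_A ≤ r_C, and λ_A vanishes by τ_C. ∎

### C. Singlets, doublets, triplets and the extremal spectrum

Theorem 1 has four immediate consequences, valid while the couplings are finite.

**No one-loop Yukawa portal.** Take B to be A with its lepton Yukawa couplings switched off. Those couplings never raise the instability scale, however small or large they are. In particular, the leptonic Yukawa portal of Ref. [2] cannot open at one loop. It depends on higher-order terms reversing the leading-order result.

**Singlets.** The multiplet 𝒮₁ has Δ₂ = Δ_Y = 0. No number of neutral singlets, with any masses or couplings, improves on the SM. The stable 𝒮₁ region of Ref. [4] is thus absent from the gauge-invariant one-loop theory.

**Doublets and triplets.** Without Yukawa couplings, adding a multiplet or lowering a mass never lowers the instability scale. At equal mass, 𝒯₂ is at least as effective as 𝒯₁, 𝒟₁ and 𝒮₂. Likewise 𝒟₂ is at least as effective as 𝒟₁ and 𝒮₂.

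**Mass splitting.** Copies of a multiplet with thresholds t_i enter g⁻² and g′⁻² through −Σ_i max(t − t_i, 0). By convexity, splitting degenerate masses at fixed geometric mean can only increase g and g′. It leaves them unchanged above the heaviest mass. Splitting therefore never harms stability.

The theorem also solves the optimization over all spectra. Let M be a lower bound on the masses. Measure t from M, put L = ln(M_Pl/M)/16π², and label SM values at M by a subscript M. Define the *extremal flow* as the Yukawa-free flow that is the SM below M and has, above M,

$$g^2=\frac{g_M^2}{1-t/L},\qquad g'^2=\frac{g_M'^2}{1-t/L}. \tag{11}$$

**Theorem 2.** Consider any VLL model obeying (W), with all masses at least M and no Landau pole below M_Pl. If the extremal flow is unstable below M_Pl, so is this model, at the same or a lower scale.

*Proof.* The coefficients b₂ and b_Y only increase with scale, so g⁻² and g′⁻² are concave in t. They are non-negative at t = L, so they lie above the straight lines given by Eq. (11). Theorem 1 now applies. ∎

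The bound is attained up to the discreteness of multiplicities. Eq. (11) describes a degenerate spectrum with b₂ = 1/(2g_M²L) and b_Y = 1/(2g′_M²L). Copies of 𝒟₁ and 𝒮₂ at mass M approach these values from below to within 2/3 and 4/3.

### D. Effects of two-loop corrections

The one-loop flow underestimates Λ_I, so we derive the numerical mass bound at two loops. As in the gauge-portal analysis of Ref. [2], the new fermions have no Yukawa couplings and matching is continuous at their masses.

We call a model *perturbative* if g and g′ are finite and y ≤ q ≤ 1 between M and M_Pl. At one loop, y ≤ q follows from Lemma 1.

We assume that at the scale M

$$\begin{gathered}0.41\le q\le0.47,\quad0.65\le u\le0.69,\quad1.6\le x\le2.25,\quad\Gamma\le1.95,\\ 0.31\le g^2\le0.34,\quad0.15\le g'^2\le0.165,\quad0.126\le L\le0.148 .\end{gathered}\tag{B}$$

These ranges describe the SM for 10⁹ GeV ≤ M ≤ 2.5×10¹⁰ GeV (Appendix D).

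**Theorem 3.** Assume (B), and suppose the two-loop SM quartic vanishes at Λ_I ≤ 10M. Then every perturbative Yukawa-free VLL model with all masses at least M is unstable at two loops. Its quartic vanishes below 84M.

*Proof.* We may assume λ_M > 0. Put μ₀ = M and ρ = λ/y². The Appendix establishes two inequalities. In the SM, between M and Λ_I,

$$\dot\rho\ge10.6\rho-6.05+x_Me^{6.8t}. \tag{12}$$

In the VLL model, for t ≤ 0.028 and as long as 0 ≤ λ ≤ 0.02,

$$\dot\rho\le15\rho-6+1.042\,x_Me^{33.4t}. \tag{13}$$

Integrate Eq. (12) up to the SM zero, which lies at t ≤ ln10/16π² = 0.01458. This gives

$$\rho_M\le\int_0^{\ln10/16\pi^2}e^{-10.6t}\left(6.05-x_Me^{6.8t}\right)dt\le0.0818-0.0141x_M . \tag{14}$$

In particular, ρ_M < 0.0593.

The inhomogeneous term of Eq. (13) is negative for t ≤ 0.028. So ρ ≤ e^{0.42}ρ_M and λ ≤ q²ρ < 0.02, and Eq. (13) holds until λ vanishes.

If λ stayed positive up to t = 0.028, we would have

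$$\rho_M>\int_0^{0.028}e^{-15t}\left(6-1.042\,x_Me^{33.4t}\right)dt\ge0.1371-0.0382x_M .$$

This contradicts Eq. (14) for x_M ≤ 2.25. Finally, t = 0.028 corresponds to μ < 84M. ∎

Now take M = Λ_I/10. For Λ_I between 10¹⁰ and 2.5×10¹¹ GeV, which covers the values in Refs. [2,3], **every stable perturbative Yukawa-free spectrum contains a multiplet lighter than Λ_I/10**. No choice of representations or multiplicities evades this bound.

## VI. Conclusions

We have extended the question of Ref. [4] from six models to arbitrary VLL sectors. At one loop, under condition (W), the best a spectrum can do is fixed by its effect on the two electroweak gauge couplings. Lepton Yukawa couplings never improve on it, and the best spectrum above a given mass is the degenerate one of Eq. (11). Stabilization needs neither mixing nor a contribution to 𝕊 and 𝕋. At two loops, the mass limit for the gauge portal lies at least an order of magnitude below the one indicated in Ref. [2].

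These results have limits. Theorems 1 and 2 compare leading-logarithmic flows at fixed SM inputs, so they do not cover the threshold effects of Ref. [9] or the walking regime of Ref. [2]. Theorem 3 excludes new Yukawa couplings, and we have not optimized its factor of ten. For the existence of stable spectra at two loops we rely on Ref. [2].

## VII. Appendix

### A. Two-loop RGEs

Let k = 1/16π². Without lepton Yukawa couplings, Eq. (1) becomes [12]

$$\frac{d}{dt}g^{-2}=-2\beta_2,\qquad\beta_2=b_2+k\left(B_{22}g^2+B_{21}g'^2+12q-\tfrac32y\right),$$

$$\frac{d}{dt}g'^{-2}=-2\beta_Y,\qquad\beta_Y=b_Y+k\left(B_{11}g'^2+B_{12}g^2+\tfrac{44}3q-\tfrac{17}6y\right),$$

$$\frac{d}{dt}q^{-1}=14+2k\left(26q+2y-\tfrac92g^2-\tfrac{11}6g'^2\right).$$

The B's are positive and do not decrease at thresholds. In particular, B₁₂ = 9/2 + 3Σ j(j+1)Δ_Y, summed over active multiplets.

Below, Δ₂ and Δ_Y denote totals. The new fermions enter the running of y and λ only through gauge-boson self-energies. Their terms therefore follow from the dependence on the number of generations in Ref. [13], one generation having Δ₂ = 4/3 and Δ_Y = 20/9.

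The rate ẏ/y gains 2kZ, where

$$\begin{aligned}Z={}&-108q^2+y\left(36q-12y-12\lambda+\tfrac{225}{16}g^2+\tfrac{131}{16}g'^2\right)+6\lambda^2+g^2\left(9q-\tfrac{23}4g^2-\tfrac34g'^2\right)\\&+\tfrac{19}9g'^2q+\tfrac{1187}{216}g'^4+\tfrac34\Delta_2g^4+\tfrac{29}{36}\Delta_Yg'^4 .\end{aligned}$$

Combining this with the two-loop beta function of λ gives

$$\dot\rho=\left(32q-6y+24\lambda+\tfrac83g'^2+kA_1\right)\rho-6+x+\frac k{y^2}(A_0+A_\Delta), \tag{A1}$$

with

$$\begin{aligned}A_1={}&432q^2-y(64q-45y)-\lambda(336\lambda+96y)+g^2\left(\tfrac{111}8g^2+\tfrac{51}4g'^2+108\lambda-36q-\tfrac{135}4y\right)\\&+g'^2\left(\tfrac{913}{216}g'^2+36\lambda-\tfrac{76}9q-\tfrac{223}{12}y\right),\\[2pt]A_0={}&y^2\left(30y-32q-\tfrac83g'^2\right)+y\left(-\tfrac94g^4+\tfrac{21}2g^2g'^2-\tfrac{19}4g'^4\right)\\&+\tfrac{305}{16}g^6-\tfrac{289}{48}g^4g'^2-\tfrac{559}{48}g^2g'^4-\tfrac{379}{48}g'^6,\\[2pt]A_\Delta={}&-\Delta_2g^4\left(3g^2+g'^2-\tfrac92\lambda\right)-\Delta_Yg'^4\left(g^2+g'^2+\tfrac{13}{18}\lambda\right).\end{aligned}$$

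### B. Proof of Eq. (13)

Let t ≤ 0.028. We assume g² ≤ 0.45 and g′² ≤ 0.22. The estimates reproduce these bounds strictly, so they hold throughout by continuity.

*Gauge couplings.* Since y ≤ q ≤ 1, the terms of β₂ and β_Y containing q and y lie in [0, 0.1]. Also g′ increases.

If β₂(t) ≥ 1, then g keeps increasing and β₂(t′) ≥ β₂(t) − 0.1 for all t′ > t.

In β_Y, the term kB₁₂g² can decrease only if b₂ < 0 at some later scale. In that case all multiplets active at t have j ≤ 1. Then B₁₂ ≤ 6b_Y and kB₁₂g² ≤ 0.02β_Y at t. In all cases, therefore, β_Y(t′) ≥ 0.98β_Y(t) − 0.1.

The absence of a pole before t = L now gives

$$g^{-2}\ge2(\beta_2-0.1)(L-t),\qquad g'^{-2}\ge2(0.98\beta_Y-0.1)(L-t).$$

So ln g² and ln g′² both grow at a rate of at most 1.03/(L − t). This is also true when β₂ < 1. Each squared coupling thus grows by at most a factor (1 − t/L)^{−1.03} ≤ e^{9.25t}. It follows that

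$$g^2<0.45,\quad g'^2<0.22,\quad\Gamma\le2.53,\quad\int_0^t\Gamma\,dt\le2.23t,\quad G\le G_Me^{18.5t}.$$

Moreover 14 ≤ d(1/q)/dt ≤ 14.2, so 0.35 ≤ q ≤ 0.47.

*Top coupling.* For 0 ≤ λ ≤ q, both brackets in Z are positive, so Z ≥ −108q². Hence

$$\dot y/y\ge9y-16.65q-\Gamma,\qquad \dot u/u\ge(9u-2.65)q-\Gamma .$$

While u ≥ 0.62, the second rate exceeds −1.51. Since 0.65e^{−1.51×0.028} > 0.62, the bound u ≥ 0.62 persists. Then ẏ/y ≥ −5.21 − Γ, which gives

$$y\ge y_Me^{-7.44t},\qquad x\le x_Me^{33.4t}.$$

*Quartic coupling.* For 0 ≤ λ ≤ 0.02, every term of A₁ after the first is non-positive, and A_Δ ≤ 0. The coefficient of ρ in Eq. (A1) is then at most

$$(32-3.72)\,0.47+0.48+0.59+0.61<15 .$$

The first term of A₀ is negative. The second is at most 4yg²g′² ≤ 2yG ≤ 0.94G. The remaining terms are at most 7.68g⁴ ≤ 5.59G, because G ≥ 1.375g⁴ when g′² ≥ g²/3. So kA₀ ≤ 0.042G, and Eq. (13) follows.

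### C. Proof of Eq. (12)

In the SM, 0 ≤ λ < 0.13 between M and Λ_I. For t ≤ 0.0146 we have q ≥ 0.911q_M and 0.44 ≤ g′²/g² ≤ 0.57, and u ≥ 0.62 as above.

In this range the q² terms dominate Z and A₁, so Z < 0 and A₁ > 0. Therefore y decreases, and y ≤ 0.69q_M. The coefficient of ρ in Eq. (A1) is at least

$$32q-6y+\tfrac83g'^2\ge(29.15-4.14)\,0.41+0.4>10.6 .$$

The second term of A₀ is positive in this range, and so is the sum of its pure gauge terms. Thus

$$kA_0/y^2\ge k\left(30y-32q-\tfrac83g'^2\right)>-0.05 .$$

The two-loop terms only increase Ġ, so Eq. (7) still holds. It gives ẋ/x ≥ 32q − 18y > 6.8, and Eq. (12) follows.

### D. SM values in the range (B)

Theorem 3 takes (B) as a hypothesis. The following approximate evaluation shows where it applies. Measure t from M_t and use the inputs of Ref. [8]. For 0.0986 ≤ t ≤ 0.119,

$$q^{-1}\simeq0.737+14t+0.025,\quad g^{-2}\simeq2.384+\tfrac{19}3t-0.014,\quad g'^{-2}\simeq7.796-\tfrac{41}3t-0.017,$$

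where the last constants are the integrated two-loop terms.

Starting from u = 0.651 at 1 TeV, the two-loop rate d ln u/dτ is about 1.1, 0.55 and −0.7 at q = 1.12, 0.69 and 0.43. Simpson's rule then gives u ≃ 0.67, which is nearly stationary at these scales.

From 10⁹ to 2.5×10¹⁰ GeV, the set (q, g², g′², x) therefore runs from about (0.467, 0.334, 0.155, 1.8) to (0.412, 0.320, 0.163, 2.2).
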